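\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{parskip}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{booktabs,float}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\reals}{\mathbb{R}}
\DeclareMathOperator{\odd}{odd}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\set}{\{}{\}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Exponential odd-distance sets by translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Espuny D\'iaz, Hogan, Illingworth, Michel, Portier and Yan that the $n$-dimensional half-integer lattice contains $2^n$ points, any two of which are at odd Manhattan distance. The construction repeatedly takes the union of a set with a distant translate of itself. The same idea gives $2^n$ points at pairwise odd distances in every $n$-dimensional normed space whose unit ball is a polytope.
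\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A subset of a normed space is an \emph{odd-distance set} if the distance between any two distinct elements is an odd integer. Let $\odd_p(n)$ be the maximum size of such a set in $(\reals^n, \norm{\cdot}_p)$. The study of this quantity goes back to Graham, Rothschild and Straus~\cite{GRS74}, who settled the Euclidean case. Golovanov, Kupavskii and Sagdeev~\cite{GKS23} settled the case of the maximum norm, and gave a linear lower bound and a factorial upper bound for the Manhattan norm $\norm{\vect{x}}_1 \coloneqq \sum_i \lvert x_i \rvert$. Table~\ref{tab:bounds} collects the bounds for these three norms.

\begin{table}[H]
    \centering
    \begin{tabular}{lllll}
        \toprule
        & \multicolumn{2}{l}{Lower bound} & \multicolumn{2}{l}{Upper bound} \\
        \midrule
        $\odd_1(n)$ & $2^n$ & \cite{EHIMPY25} & $(4 + o(1))\, n! \, n \log n$ & \cite{GKS23} \\
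        $\odd_2(n)$ & $n + 1$ & regular simplex & $n + 2$ & \cite{GRS74} \\
        $\odd_\infty(n)$ & $2^n$ & $\set{0,1}^n$ & $2^n$ & \cite{GKS23} \\
        \bottomrule
    \end{tabular}
    \medskip
    \caption{Bounds for odd-distance sets.}\label{tab:bounds}
\end{table}

The exponential lower bound in the first row is the following theorem of Espuny D\'iaz, Hogan, Illingworth, Michel, Portier and Yan~\cite[Theorem~1]{EHIMPY25}, who also showed that $2^n$ cannot be improved within the half-integer lattice. By comparison, Alon and Pudl\'ak~\cite{AP03} proved that a set whose Manhattan distances are all equal has only $O(n \log n)$ points.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
    For every $n \geq 1$, the lattice $(\frac{1}{2}\ints)^n$ contains $2^n$ points whose pairwise $\ell_1$-distances are odd integers. In particular, $\odd_1(n) \geq 2^n$.
\end{restatable}

The proof in~\cite{EHIMPY25}, which is the only earlier proof that we know of, doubles the number of points each time a dimension is added. In each round, the points are sorted by their first coordinate and moved apart by different even integers. The first coordinate of each point is then split into two coordinates in two different ways, using a two-dimensional lemma with separate cases for integers and non-integers. One checks that the spacing preserves the parity of the distances, and that the splitting preserves the order of the points.

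In this note, we give a simpler proof of Theorem~\ref{thm:main}. We keep the plan of doubling once per dimension, but we double by translating the whole set, so no sorting, spacing, splitting or case distinction is needed. Translation leaves the old distances unchanged, and all the new distances turn out to be one and the same number, which we choose to be odd.

The geometric reason is that the unit sphere of the Manhattan norm has flat faces. It is well known that a flat piece of a unit sphere yields two large sets with all distances between them equal; this is the standard way to obtain quadratically many unit distances in a norm that is not strictly convex (see, for example,~\cite{Bra96,Swa18}). Our contribution is to iterate this observation. Indeed, if we do not ask for half-integer coordinates, then flat faces are all that we need.

\begin{restatable}{proposition}{polyprop}\label{prop:poly}
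    Every $n$-dimensional real normed space whose unit ball is a polytope contains an odd-distance set of size $2^n$.
\end{restatable}

By Table~\ref{tab:bounds}, this bound is tight for the maximum norm, and the Euclidean norm shows that the assumption on the unit ball cannot be dropped.

\section{Proofs}\label{sec:proofs}

Call a set of points \emph{balanced} if the coordinates of each of its points sum to zero. We will double a balanced odd-distance set in two ways. Doubling it within $\reals^n$ gives the set required by the theorem, while doubling it with the help of one extra coordinate keeps it balanced and lets the induction continue. Both rest on the fact that the $\ell_1$-norm of a non-negative vector is the sum of its coordinates.

\mainthm*
\begin{proof}
    Suppose that $\cA_n \subseteq (\frac{1}{2}\ints)^n$ is a balanced odd-distance set of size $2^{n-1}$; for $n = 1$, take $\cA_1 \coloneqq \set{0}$. Let $M$ be the diameter of $\cA_n$, which is an integer, and let $\vect{v} \coloneqq (M, \dotsc, M, M + \frac{1}{2}) \in (\frac{1}{2}\ints)^n$, with coordinate sum $s \coloneqq nM + \frac{1}{2}$. For all $\vect{a}, \vect{b} \in \cA_n$, the coordinates of $\vect{a} - \vect{b}$ are at least $-M$ and sum to zero. Hence $\vect{a} + \vect{v} - \vect{b}$ and $\vect{a} + 2\vect{v} - \vect{b}$ are non-negative vectors, and
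    \[
        \norm{\vect{a} + \vect{v} - \vect{b}}_1 = s
        \qquad \text{and} \qquad
        \norm{\vect{a} + 2\vect{v} - \vect{b}}_1 = 2s.
    \]
    It follows that each of the sets
    \begin{align*}
        \cP_n & \coloneqq \cA_n \cup (\cA_n + 2\vect{v}) \subseteq (\tfrac{1}{2}\ints)^n, \\
        \cA_{n+1} & \coloneqq \bigl(\cA_n \times \set{0}\bigr) \cup \bigl((\cA_n + \vect{v}) \times \set{-s}\bigr) \subseteq (\tfrac{1}{2}\ints)^{n+1}
    \end{align*}
    consists of two isometric copies of $\cA_n$, with every point of one copy at distance exactly $2s = 2nM + 1$ from every point of the other. So both are odd-distance sets of size $2^n$. The set $\cP_n$ proves the theorem in dimension $n$, and $\cA_{n+1}$ is balanced, which completes the induction.
\end{proof}

The hyperplane on which the coordinates sum to zero is parallel to a facet of the $\ell_1$-ball. For a general polytope, we may use the hyperplane parallel to any facet in its place.

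\polyprop*
\begin{proof}
    We use induction on $n$. For $n = 1$, take two points at distance $1$. For $n \geq 2$, let $\vect{u}$ be a point in the relative interior of a facet $F$ of the unit ball $B$, and let $H$ be the hyperplane through the origin parallel to $F$. The unit ball of $H$ is the polytope $B \cap H$, so $H$ contains an odd-distance set $\cA$ of size $2^{n-1}$. Since $\cA$ is finite, there is a large odd integer $m$ such that $\vect{u} + (\vect{a} - \vect{b})/m \in F$ for all $\vect{a}, \vect{b} \in \cA$. Every point of $F$ has norm $1$, and so $\norm{\vect{a} + m\vect{u} - \vect{b}} = m$ for all $\vect{a}, \vect{b} \in \cA$. Therefore, $\cA \cup (\cA + m\vect{u})$ is an odd-distance set of size $2^n$.
\end{proof}

\end{document}
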